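\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\BLg}{\mathrm{BL}_{\mathrm{g}}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\dB}{\mathbf{dB}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{The Nonlinear Ball Inequality via Mass Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Duncan's heat-flow near-monotonicity theorem for nonlinear Brascamp--Lieb functionals on manifolds of bounded geometry. Induction-on-scales is replaced by a single change of variables, obtained by adding a small quadratic term to the potential in Barthe's proof of the linear inequality.
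\end{abstract}
\maketitle

\section{Introduction}

\subsection{Linear Brascamp--Lieb Inequalities}
A \emph{Brascamp--Lieb datum} $(\bL,\bp)$ consists of linear surjections $L_j:\R^n\to\R^{n_j}$ and exponents $p_j\in[0,1]$, where $1\leq j\leq m$. Its constant $\BL(\bL,\bp)\in(0,\infty]$ is the least for which
\[
\int_{\R^n}\prod_{j=1}^m(f_j\circ L_j)^{p_j}\leq\BL(\bL,\bp)\prod_{j=1}^m\left(\int_{\R^{n_j}}f_j\right)^{p_j}
\]
whenever the $f_j$ are non-negative and integrable. Indices with $p_j=0$ play no role, and we discard them. By scaling, the constant can only be finite if $\sum_jp_jn_j=n$, which we assume throughout.

For a positive definite matrix $S$, let $g_S(z):=\det(S)^{1/2}\exp(-\pi\langle Sz,z\rangle)$ be the associated gaussian of unit mass. A \emph{gaussian input} is a tuple $\bA=(A_j)_{j=1}^m$ of positive definite $n_j\times n_j$ matrices. When $f_j=g_{A_j}$, the left-hand side above equals
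\begin{equation}\label{eq:BLg}
\BLg(\bL,\bp;\bA):=\frac{\prod_{j}\det(A_j)^{p_j/2}}{\det(Q)^{1/2}},\qquad\text{where}\quad Q:=\sum_{j=1}^mp_jL_j^*A_jL_j.
\end{equation}

\begin{thm}[Lieb \cite{Lieb}]\label{lieb}
For every datum, $\BL(\bL,\bp)=\sup_{\bA}\BLg(\bL,\bp;\bA)$.
\end{thm}

Barthe \cite{Barthe} found a proof of this by mass transport: one carries each $f_j$ to a gaussian by the gradient of a convex function $\varphi_j$, and then changes variables by the gradient of the convex function $\sum_jp_j\,\varphi_j\circ L_j$.

\subsection{Nonlinear Brascamp--Lieb Inequalities}
In the nonlinear theory, submersions $B_j$ take the place of the $L_j$. After work on data of Loomis--Whitney type \cite{BCW,BHT,BB}, Bennett, Bez, Buschenhenke, Cowling, and Flock \cite{BBBCF} showed that, for general $C^2$ submersions, the inequality holds near a point $x$ with a constant arbitrarily close to $\BL(\dB(x),\bp)$. Their proof is an induction-on-scales, driven by an effective form of Theorem \ref{lieb}.

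The obstruction to using Barthe's argument here is that $\varphi_j\circ B_j$ need not be convex. However, if the target gaussians are cut off at radius $R$, then $|\nabla\varphi_j|\leq R$, and so in local co-ordinates
\[
\Phi(v)=\sum_{j=1}^mp_j\,\varphi_j(B_j(v))+CR|v|^2
\]
is convex for a suitable constant $C$. On a ball of radius $r$ the extra term moves $\nabla\Phi$ by only $\cO(Rr)$, which is small enough to preserve the sharp constant up to an error that is a power of $r$. The device of adding a quadratic to a composed potential of bounded gradient also appears in the recent preprint \cite{Kak} on endpoint Kakeya--Brascamp--Lieb inequalities. In the proof of Lemma 2.3 there, it is used along the fibres of a submersion to bound the integral of a Hessian determinant up to a constant factor.

\subsection{Heat-flow Monotonicity}
An observation of Ball (see \cite{BCCT}) shows that the left-hand side of the linear inequality does not decrease when the $f_j$ are convolved with an extremiser of unit mass. To see this, one multiplies the $f_j$ by translates of the extremiser, applies the inequality, and integrates over the translations. For gaussian extremisers, this is the heat-flow monotonicity of \cite{CLL,BCCT}.

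Duncan \cite{Duncan} proved a global nonlinear analogue, with a loss of $1+\tau^\beta$ at scale $\tau$, by adapting the induction of \cite{BBBCF}. She compares the flow at each scale $\tau$ with the flow at scale $2^{1/2}\tau$. This calls for kernels that are compatible across scales, which she builds as infinite convolutions, and for lemmas on the local constancy of the flow, its dependence on the base point, and its convergence to the initial data.

We shall prove her theorem without any of these. Transport gives the local inequality with a power-type error, and one application of Ball's argument then finishes the proof. Since only one scale is involved, the theorem holds for every suitably regular family of near-extremising gaussians, including the one in \cite{Duncan}. Our external inputs are Theorem \ref{lieb}, the Brenier--McCann theorem, and the standard bounds for a metric in normal co-ordinates. No result of \cite{BBBCF}, \cite{Duncan}, or \cite{Kak} is assumed.

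\section{Main Section}

\subsection{Setup and Notation}
We work in the setting of \cite{Duncan}. Let $M,M_1,\dots,M_m$ be Riemannian manifolds without boundary, of dimensions $n,n_1,\dots,n_m$, that have bounded geometry: their injectivity radii are positive, and their curvature tensors are bounded together with their first covariant derivatives. Let $B_j:M\to M_j$ be $C^2$ submersions, abbreviate $\BL(\dB(x),\bp)$ to $\BL(x)$, and assume throughout that
\begin{equation}\label{eq:hyp}
\sup_{x\in M}\Big(\BL(x)+\sum_{j=1}^m\big(|dB_j(x)|+|\nabla dB_j(x)|\big)\Big)<\infty.
\end{equation}
Constants implicit in $\lesssim$ and $\cO(\cdot)$ may depend on the dimensions, on $\bp$, and on the bounds just listed.

We write $e_x$ for the exponential map at $x$, $U_r(x)$ for the open geodesic ball, $V_r$ for the open ball about the origin of a tangent space, and $U^r$ for the open $r$-neighbourhood of a set $U\subset M$. The ball in $M_j$ with centre $z$ and radius $r\|dB_j\|_{L^\infty}$ is denoted by $U_{r,j}(z)$, so that $B_j(U_r(x))\subset U_{r,j}(B_j(x))$.

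Under bounded geometry, the coefficients of the metric in normal co-ordinates have uniformly bounded first derivatives on balls of some fixed radius \cite{Eichhorn}. The volume density at $v$ is therefore $1+\cO(|v|)$, and the Christoffel symbols are $\cO(1)$. Together with \eqref{eq:hyp}, this shows that on a ball of fixed radius the maps $b_j^x:=e_{B_j(x)}^{-1}\circ B_j\circ e_x$ satisfy
\begin{equation}\label{eq:chart}
b_j^x(0)=0,\qquad db_j^x(0)=dB_j(x),\qquad|d^2b_j^x|\leq\kappa,
\end{equation}
where $\kappa\lesssim1$ does not depend on $x$.

We record two elementary bounds. First, Chebyshev's inequality gives
\begin{equation}\label{eq:tail}
\int_{|z|\geq R}g_S(z)\,dz\leq\frac{\tr(S^{-1})}{2\pi R^2}.
\end{equation}
Second, when $\bL=\dB(x)$, the matrix $Q$ in \eqref{eq:BLg} satisfies
\begin{equation}\label{eq:Qinv}
|Q^{-1}|\lesssim\max_j|A_j^{-1}|,
\end{equation}
because $\sum_jp_jL_j^*L_j$ has bounded norm and determinant at least $\BL(x)^{-2}$, and hence has bounded inverse.

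\subsection{Statements of Results}

\begin{dfn}\label{adm}
Let $\alpha,\epsilon>0$ and $\tau\in(0,1)$. A family $\bA(x)=(A_j(x))_{j=1}^m$ of positive definite operators on the spaces $T_{B_j(x)}M_j$, of class $C^1$ in $x$, is \emph{$(\alpha,\epsilon)$-admissible at scale $\tau$} if, for all $x$ and $j$,
\begin{enumerate}
\item[(i)] $\BLg(\dB(x),\bp;\bA(x))\geq(1-\tau^\alpha)\BL(x)$,
\item[(ii)] $|A_j(x)|,\ |A_j(x)^{-1}|,\ |\nabla A_j(x)|\leq\tau^{-\epsilon}$.
\end{enumerate}
\end{dfn}

\begin{prop}\label{exist}
For every $\epsilon>0$ there is an $\alpha>0$ such that an $(\alpha,\epsilon)$-admissible family exists at every sufficiently small scale $\tau$. It may be chosen to be a smooth function of $\dB(x)$, and to satisfy $\|A_j\|_{C^1},\|\det A_j\|_{C^1}\leq\tau^{-\epsilon}$.
\end{prop}

Fix $\gamma\in(0,1)$. An admissible family determines the kernels $G_{x,\tau,j}:=g_{\tau^{-2}A_j(x)}$ and, for $z$ near $B_j(x)$, the truncated flow
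\[
H_{x,\tau,j}f_j(z):=\int_{U_{\tau^\gamma,j}(z)}f_j(w)\,G_{x,\tau,j}\big(e_{B_j(x)}^{-1}(z)-e_{B_j(x)}^{-1}(w)\big)\,dw.
\]

\begin{thm}[Nonlinear Ball Inequality]\label{main}
Let $\alpha>0$ and $0<\epsilon<\min\{1-\gamma,1/4\}$. There exist $\beta,\nu>0$ such that, for every $\tau\in(0,\nu)$, every $(\alpha,\epsilon)$-admissible family at scale $\tau$, every measurable $U\subset M$, and all non-negative $f_j\in L^1(M_j)$,
\begin{equation}\label{eq:main}
\int_U\prod_{j=1}^mf_j(B_j(x))^{p_j}\,dx\leq(1+\tau^\beta)\int_{U^{\tau^\gamma}}\prod_{j=1}^mH_{x,\tau,j}f_j(B_j(x))^{p_j}\,dx.
\end{equation}
\end{thm}

This contains \cite[Theorem 2.2]{Duncan}. Indeed, the kernels used there are admissible, with $\epsilon<1-\gamma$ and $\epsilon<3\gamma-2$, and these two conditions force $\epsilon<1/4$. Proposition \ref{exist} corresponds to \cite[Proposition 2.1]{Duncan}. That statement uses one letter for the exponents in (i) and (ii), but the construction behind it produces two different exponents, as ours does.

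\subsection{Reduction of Theorem \ref{main}}
Ball's argument needs an inequality to apply to the localised inputs, and it needs the localising weights to have total mass nearly one. The following two statements provide these. The first is \cite[Corollary 2.3]{Duncan}, where it is deduced from the main theorem; we shall prove it directly in Section \ref{localsec}. The second is proven in Section \ref{gausssec}.

\begin{prop}\label{local}
There is an $\eta>0$ such that, for all sufficiently small $r>0$, all $x\in M$, and all non-negative $f_j\in L^1(M_j)$,
\[
\int_{U_r(x)}\prod_{j=1}^m(f_j\circ B_j)^{p_j}\leq(1+\cO(r^\eta))\,\BL(x)\prod_{j=1}^m\left(\int_{M_j}f_j\right)^{p_j}.
\]
\end{prop}

\begin{lem}\label{unity}
In the setting of Theorem \ref{main}, let $r:=\tau^{1-\epsilon}$, and for $d(x,y)<r$ put
\[
K(x,y):=\frac1{\BL(x)}\prod_{j=1}^mG_{x,\tau,j}\big(e_{B_j(x)}^{-1}(B_j(y))\big)^{p_j}.
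\]
If $\tau$ is sufficiently small, then $\int_{U_r(y)}K(x,y)\,dx\geq1-\cO(\tau^\alpha+\tau^\epsilon+\tau^{1-4\epsilon})$ for all $y\in M$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main} given Proposition \ref{local} and Lemma \ref{unity}]
Let $F:=\prod_j(f_j\circ B_j)^{p_j}$ and $r:=\tau^{1-\epsilon}\leq\tau^\gamma$. For each $x\in M$, apply Proposition \ref{local} to the functions $f_j\cdot(G_{x,\tau,j}\circ e_{B_j(x)}^{-1})$, restricted to $U_{\tau^\gamma,j}(B_j(x))$. These balls contain $B_j(U_r(x))$ and the kernels are even, so
\[
\int_{U_r(x)}F(y)K(x,y)\,dy\leq(1+\cO(r^\eta))\prod_{j=1}^mH_{x,\tau,j}f_j(B_j(x))^{p_j}.
\]
Integrate over $x\in U^{\tau^\gamma}$. By Tonelli's theorem, the left-hand side becomes at least
\[
\int_UF(y)\int_{U_r(y)}K(x,y)\,dx\,dy.
\]
Lemma \ref{unity} now gives \eqref{eq:main} for small $\tau$, with any positive $\beta<\min\{(1-\epsilon)\eta,\alpha,\epsilon,1-4\epsilon\}$.
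\end{proof}

\section{A Smooth Effective Lieb's Theorem}

This section is finite-dimensional. For any tuple $\bL$ of linear maps $L_j:\R^n\to\R^{n_j}$, let
\[
D(\bL,\bA):=\frac{\det\big(\sum_jp_jL_j^*A_jL_j\big)}{\prod_j\det(A_j)^{p_j}},\qquad D(\bL):=\inf_{\bA}D(\bL,\bA).
\]
For a Brascamp--Lieb datum, $D(\bL,\bA)=\BLg(\bL,\bp;\bA)^{-2}$, and so $D(\bL)=\BL(\bL,\bp)^{-2}$ by Theorem \ref{lieb}. In the estimates of this section, $\bL$ and $\bL'$ range over a fixed ball, on which the implicit constants may depend.

\begin{thm}\label{eff}
There exist $N\geq1$ and $\theta>0$, depending only on $\bp$ and the dimensions, with the following properties. For each $\delta\in(0,1)$ there is a smooth map $\bL\mapsto\bY_\delta(\bL)$ into the gaussian inputs, equivariant under orthogonal changes of basis in $\R^n$ and the $\R^{n_j}$, such that
\begin{equation}\label{eq:eff}
D(\bL,\bY_\delta(\bL))\leq D(\bL)+\cO(\delta),\qquad|\bY_\delta(\bL)|,\ |\bY_\delta(\bL)^{-1}|,\ |d\bY_\delta(\bL)|\lesssim\delta^{-N},
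\end{equation}
where inverses are taken componentwise. Moreover,
\begin{equation}\label{eq:holder}
|D(\bL)-D(\bL')|\lesssim|\bL-\bL'|^\theta.
\end{equation}
\end{thm}

The existence of polynomially bounded near-extremisers and the estimate \eqref{eq:holder} are due to \cite{BBBCF}. A smooth selection was obtained from them in \cite{Duncan} by patching. We shall instead define $\bY_\delta$ as the minimiser of a penalised problem, which removes the need for patching both here and on the manifold. The convexity and the type of penalty that we use are familiar in optimisation \cite{VY,BFGOWW}.

As in \cite{Barthe,BBBCF}, we start from the Cauchy--Binet formula. Given a basis $(w_{jk})_k$ of each $\R^{n_j}$, it yields
\begin{equation}\label{eq:CB}
D(\bL,\bA)=\sum_Id_I\exp\langle u_I,y\rangle\qquad\text{when}\quad A_j=\sum_k\exp(y_{jk})\,w_{jk}\otimes w_{jk}.
\end{equation}
Here $I$ runs over the $n$-element sets of pairs $(j,k)$, the vectors $u_I$ have entries $\chi_I(j,k)-p_j$, and the coefficients $d_I\geq0$ depend on $\bL$ and the bases but not on $y$.

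\begin{lem}\label{box}
There is an $N_0\geq1$, depending only on $\bp$ and the dimensions, such that for every $\bL$ and $\delta\in(0,1)$ some gaussian input $\bA$ satisfies $D(\bL,\bA)\leq D(\bL)+\cO(\delta)$ and $|A_j|,|A_j^{-1}|\leq\delta^{-N_0}$ for all $j$.
\end{lem}

\begin{proof}
We use the argument behind Hoffman's bound for linear inequalities \cite{Hoffman}; see \cite{SV,BGT} for related diameter bounds. Take an input at which $D(\bL,\cdot)\leq D(\bL)+\delta$, and write it as in \eqref{eq:CB} using orthonormal eigenbases, so that $\sum_Id_I=D(\bL,\Id)\lesssim1$. Put $c_I:=\max\{\langle u_I,y\rangle,\log\delta\}$. The polyhedron $\{z:\langle u_I,z\rangle\leq c_I\text{ for all }I\}$ contains $y$; let $z$ be its closest point to the origin.

Then $-z=\sum_It_Iu_I$ with $t_I\geq0$, where the sum involves only those $I$ with $\langle u_I,z\rangle=c_I$. By Carath\'eodory's theorem for cones, we may take the $u_I$ that occur to be linearly independent. There are finitely many such independent families, so $\sum_It_I\leq N_0|z|$ for some $N_0\geq1$ depending only on the vectors $u_I$. Hence
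\[
|z|^2=-\sum_It_Ic_I\leq N_0|z|\log(1/\delta).
\]
The input corresponding to $z$ thus has all of its eigenvalues in $[\delta^{N_0},\delta^{-N_0}]$, and at this input
\[
D(\bL,\bA)\leq\sum_Id_I\big(\exp\langle u_I,y\rangle+\delta\big)\leq D(\bL)+\cO(\delta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{eff}]
Let $\mu:=\delta^{N_0+1}$, and consider
\[
\Psi_{\bL}(\bA):=D(\bL,\bA)+\mu P(\bA),\qquad P(\bA):=\sum_{j=1}^m\tr(A_j+A_j^{-1}).
\]
The sublevel sets of $P$ are compact, so $\Psi_{\bL}$ has a minimiser $\bY_\delta(\bL)$. By Lemma \ref{box} the minimum is at most $D(\bL)+\cO(\delta)$. This gives the first bound in \eqref{eq:eff}, and also $P(\bY_\delta(\bL))\lesssim\delta^{-N_0}$, which controls $\bY_\delta(\bL)$ and its inverse.

Around any input $\bY$, we may parametrise all inputs by $\bY[\bX]:=(Y_j^{1/2}\exp(X_j)Y_j^{1/2})_{j=1}^m$, with the $X_j$ symmetric. Fix $\bX\neq0$. The function $t\mapsto D(\bL,\bY[t\bX])$ is convex, by \eqref{eq:CB} applied to the images under $Y_j^{1/2}$ of orthonormal eigenbases of the $X_j$. The function
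\[
t\mapsto P(\bY[t\bX])=\sum_j\tr\big(Y_j\exp(tX_j)+Y_j^{-1}\exp(-tX_j)\big)
\]
is strictly convex, and its second derivative at $0$ is $\sum_j\tr((Y_j+Y_j^{-1})X_j^2)\geq2\sum_j\tr(X_j^2)$. Consequently, any critical point $\bY$ of $\Psi_{\bL}$ is its unique minimiser, and the Hessian there in the variable $\bX$ is at least $2\mu\,\Id$. Uniqueness gives equivariance, and the implicit function theorem gives smoothness.

Now fix $\bY=\bY_\delta(\bL)$. At $\bX=0$, the derivatives of order at most two of $(\bL',\bX)\mapsto D(\bL',\bY[\bX])$ are $\cO(\delta^{-2nN_0})$. Indeed, those of the numerator and of the reciprocal of the denominator are each $\cO(\delta^{-nN_0})$, since $\sum_jp_jn_j=n$. Differentiating the critical point equation therefore gives
\[
|d\bY_\delta(\bL)|\lesssim|\bY|\,\mu^{-1}\delta^{-2nN_0}\lesssim\delta^{-N},\qquad N:=(2n+2)N_0+1.
\]
The same derivative bound shows that $D(\bL')\leq D(\bL',\bY)\leq D(\bL)+\cO(\delta+\delta^{-2nN_0}|\bL-\bL'|)$. To prove \eqref{eq:holder} we may assume that $0<|\bL-\bL'|<1$, and we then take $\delta=|\bL-\bL'|^\theta$ with $\theta:=(2nN_0+1)^{-1}$.
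\end{proof}

\subsection{Construction of the Kernels}
\begin{proof}[Proof of Proposition \ref{exist}]
Let $\alpha:=\epsilon/(4nN)$ and $\delta:=\tau^{2\alpha}$. Set $\bA(x):=\bY_\delta(\dB(x))$, computed in orthonormal bases of the tangent spaces; by equivariance, the choice of bases is immaterial. Since $D(\dB(x))\gtrsim1$, \eqref{eq:eff} gives $\BLg(\dB(x),\bp;\bA(x))\geq(1-\cO(\delta))\BL(x)$. Differentiating in frames that are parallel along a curve in $M$ and along its images under the $B_j$, we obtain $|\nabla A_j|\lesssim\delta^{-N}$ from \eqref{eq:hyp} and \eqref{eq:eff}. Thus $\|A_j\|_{C^1}$, $\|A_j^{-1}\|_{L^\infty}$, and $\|\det A_j\|_{C^1}$ are all $\cO(\delta^{-nN})=\cO(\tau^{-\epsilon/2})$. The implicit constants are absorbed once $\tau$ is small.
\end{proof}

\section{The Gaussian Lemma}\label{gausssec}

\begin{proof}[Proof of Lemma \ref{unity}]
Let $Q(x):=\sum_jp_jdB_j(x)^*A_j(x)dB_j(x)$. By \eqref{eq:hyp}, \eqref{eq:Qinv}, and property (ii) of Definition \ref{adm}, we have $|Q^{-1}|,|\nabla Q|\lesssim\tau^{-\epsilon}$. Fix $y\in M$ and $v\in V_r\subset T_yM$. Let $\sigma(t):=e_y(tv)$, $x:=\sigma(1)$, and $u:=e_x^{-1}(y)=-\sigma'(1)$. Since $e_{B_j(x)}^{-1}(B_j(y))=b_j^x(u)$, property (i) and \eqref{eq:BLg} give
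\[
K(x,y)\geq(1-\tau^\alpha)\,\tau^{-n}\det(Q(x))^{1/2}\exp\Big(-\pi\tau^{-2}\sum_jp_j\langle A_j(x)b_j^x(u),b_j^x(u)\rangle\Big).
\]
By \eqref{eq:chart}, $b_j^x(u)=dB_j(x)u+\cO(r^2)$. Using this, and then the fact that $\sigma'$ is parallel along $\sigma$,
\[
\sum_jp_j\langle A_j(x)b_j^x(u),b_j^x(u)\rangle=\langle Q(x)u,u\rangle+\cO(\tau^{-\epsilon}r^3)=\langle Q(y)v,v\rangle+\cO(\tau^{-\epsilon}r^3).
\]
Also, $|\nabla\log\det Q|\lesssim|Q^{-1}||\nabla Q|$, so $\log\det Q(x)=\log\det Q(y)+\cO(\tau^{-2\epsilon}r)$. Both $\tau^{-2-\epsilon}r^3$ and $\tau^{-2\epsilon}r$ are at most $\tau^{1-4\epsilon}$, whence
\[
K(e_y(v),y)\geq\big(1-\cO(\tau^\alpha+\tau^{1-4\epsilon})\big)\,g_{\tau^{-2}Q(y)}(v).
\]
Now integrate over $V_r$ against the volume density, which is $1+\cO(r)$. By \eqref{eq:tail}, the mass of the gaussian outside $V_r$ is $\cO(\tau^{2-\epsilon}r^{-2})=\cO(\tau^\epsilon)$, and the lemma follows.
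\end{proof}

\section{Proof of Proposition \ref{local}}\label{localsec}

We call a function \emph{twice differentiable} at a point if it has a second-order Taylor expansion there, and we denote the coefficients by $\nabla$ and $\nabla^2$. By Alexandrov's theorem, a finite convex function is twice differentiable almost everywhere. We shall use two classical facts.

\begin{thm}[Brenier \cite{Brenier}, McCann \cite{McCann}]\label{brenier}
Let $f$ and $h$ be compactly supported probability densities on $\R^d$, with $h$ supported in $\{|\xi|\leq R\}$. Then there is a convex function $\varphi:\R^d\to\R$, which is a supremum of affine functions whose gradients have norm at most $R$, such that
\begin{equation}\label{eq:MA}
f(z)=h(\nabla\varphi(z))\det\nabla^2\varphi(z)\qquad\text{for almost every $z$ with $f(z)>0$.}
\end{equation}
\end{thm}

To be precise, Brenier provides a convex function whose gradient pushes $f$ forward to $h$, and McCann shows that any such function satisfies \eqref{eq:MA}; see \cite[Theorems 2.12 and 4.8]{Villani}. We may replace this function by the supremum of its affine minorants with gradient of norm at most $R$. At almost every point where $f>0$ its tangent plane is one of these minorants, so its gradient there is unchanged.

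\begin{lem}\label{area}
If $\Phi$ is a finite convex function on an open ball $V\subset\R^n$, and $g\geq0$ is continuous on $\R^n$, then $\int_Vg(\nabla\Phi)\det\nabla^2\Phi\leq\int_{\R^n}g$.
\end{lem}

The short proof of this lemma is recalled in the appendix.

\begin{proof}[Proof of Proposition \ref{local}]
Fix $x\in M$, and write $b_j:=b_j^x$ and $\bL:=\dB(x)$. Only the values of $f_j$ on $U_{r,j}(B_j(x))$ enter the left-hand side, and on the balls concerned the volume densities in normal co-ordinates are $1+\cO(r)$. By homogeneity, it is therefore enough to show that
\begin{equation}\label{eq:goal}
\int_{V_r}\prod_{j=1}^mf_j(b_j(v))^{p_j}\,dv\leq(1+\cO(r^\eta))\,\BL(x)
\end{equation}
for compactly supported probability densities $f_j$ on $\R^{n_j}$.

\emph{The change of variables.} Let $R:=r^{-1/4}$, $\delta:=r^{1/(4N)}$, and $\bA:=\bY_\delta(\bL)$, and let $Q$ be as in \eqref{eq:BLg}. By \eqref{eq:eff} and \eqref{eq:Qinv}, $|A_j|,|Q^{-1}|\lesssim R$. Let $h_j$ be the restriction of $g_{A_j^{-1}}$ to $\{|\xi|\leq R\}$, normalised to have unit mass. By \eqref{eq:tail},
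\begin{equation}\label{eq:h}
h_j\leq(1+\cO(r^{1/4}))\,g_{A_j^{-1}}.
\end{equation}
Let $\varphi_j$ be given by Theorem \ref{brenier} for $f_j$ and $h_j$, and define
\[
\Phi(v):=\sum_{j=1}^mp_j\Big(\varphi_j(b_j(v))+\frac{\kappa R}2|v|^2\Big),\qquad v\in V_r.
\]
Whenever $|\xi|\leq R$, the function $\langle\xi,b_j(v)\rangle+\kappa R|v|^2/2$ has positive semi-definite Hessian, by \eqref{eq:chart}. Each bracket above is a supremum of such functions plus constants, so $\Phi$ is convex.

Preimages of null sets under the submersions $b_j$ are null. Hence, for almost every $v$ at which the integrand of \eqref{eq:goal} is non-zero, each $\varphi_j$ is twice differentiable at $b_j(v)$ and
\begin{equation}\label{eq:MAj}
0<f_j(b_j(v))=h_j(\xi_j)\det S_j,\qquad\xi_j:=\nabla\varphi_j(b_j(v)),\quad S_j:=\nabla^2\varphi_j(b_j(v)).
\end{equation}
Fix such a $v$, and note that $|\xi_j|\leq R$ and that $S_j$ is positive definite. Composing Taylor expansions, we find that $\Phi$ is twice differentiable at $v$, with
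\begin{align}
\nabla\Phi(v)&=\sum_jp_j\big(db_j(v)^*\xi_j+\kappa Rv\big)=\zeta+\cO(Rr),\qquad\zeta:=\sum_jp_jL_j^*\xi_j,\label{eq:grad}\\
\nabla^2\Phi(v)&=\sum_jp_j\big(db_j(v)^*S_j\,db_j(v)+\langle\xi_j,d^2b_j(v)\rangle+\kappa R\,\Id\big)\succeq\sum_jp_j\,db_j(v)^*S_j\,db_j(v).\label{eq:hess}
\end{align}
We now estimate the two factors in \eqref{eq:MAj}, following \cite{Barthe}.

\emph{The determinants.} The tuple $\mathbf{db}(v):=(db_j(v))_{j=1}^m$ is within $\cO(r)$ of $\bL$, and $D(\bL)=\BL(x)^{-2}\gtrsim1$. Therefore \eqref{eq:hess}, the definition of $D$, and \eqref{eq:holder} give
\begin{equation}\label{eq:dets}
\prod_j\det(S_j)^{p_j}\leq\frac{\det\nabla^2\Phi(v)}{D(\mathbf{db}(v))}\leq(1+\cO(r^\theta))\,\BL(x)^2\det\nabla^2\Phi(v).
\end{equation}

\emph{The gaussians.} With $w:=Q^{-1}\zeta$, completing the square in each term shows that
\[
\langle Q^{-1}\zeta,\zeta\rangle=\sum_jp_j\big(2\langle\xi_j,L_jw\rangle-\langle A_jL_jw,L_jw\rangle\big)\leq\sum_jp_j\langle A_j^{-1}\xi_j,\xi_j\rangle.
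\]
Equivalently, $\prod_jg_{A_j^{-1}}(\xi_j)^{p_j}\leq D(\bL,\bA)^{1/2}g_{Q^{-1}}(\zeta)$. Since $|\zeta|,|Q^{-1}|\lesssim R$, it follows from \eqref{eq:grad} that replacing $\zeta$ by $\nabla\Phi(v)$ changes $\langle Q^{-1}\zeta,\zeta\rangle$ by $\cO(R^3r)=\cO(r^{1/4})$. Using \eqref{eq:h}, \eqref{eq:eff}, and $r^{1/4}\leq\delta$, we conclude that
\begin{equation}\label{eq:gauss}
\prod_jh_j(\xi_j)^{p_j}\leq(1+\cO(\delta))\,\BL(x)^{-1}g_{Q^{-1}}(\nabla\Phi(v)).
\end{equation}

Let $\eta:=\min\{\theta,1/(4N)\}$. Multiplying \eqref{eq:dets} by \eqref{eq:gauss}, we obtain, for almost every $v\in V_r$,
\[
\prod_{j=1}^mf_j(b_j(v))^{p_j}\leq(1+\cO(r^\eta))\,\BL(x)\,g_{Q^{-1}}(\nabla\Phi(v))\det\nabla^2\Phi(v).
\]
As $g_{Q^{-1}}$ has unit mass, \eqref{eq:goal} follows from Lemma \ref{area}.
\end{proof}

\section{Appendix: a Convexity Lemma}

\begin{proof}[Proof of Lemma \ref{area}]
Let $V'$ be a ball compactly contained in $V$, and let $\omega_s$ be a standard mollifier at scale $s$. For small $s$, the function $\Phi_s:=\Phi*\omega_s+s|\cdot|^2$ is smooth on $V'$ and has positive definite Hessian. Its gradient is therefore injective, and a change of variables gives $\int_{V'}g(\nabla\Phi_s)\det\nabla^2\Phi_s\leq\int_{\R^n}g$.

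If $\Phi$ is twice differentiable at $v$, then it is a quadratic polynomial plus a remainder $E=o(|\cdot-v|^2)$, and the first and second derivatives of $E*\omega_s$ at $v$ are $o(s)$ and $o(1)$ respectively. Thus $\nabla\Phi_s\to\nabla\Phi$ and $\nabla^2\Phi_s\to\nabla^2\Phi$ almost everywhere as $s\to0$. Apply Fatou's lemma, and let $V'$ increase to $V$.
\end{proof}

\end{document}
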